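\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGamL}{P\Gamma L}
\DeclareMathOperator{\POmega}{P\Omega}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Base sizes of primitive groups: a short proof]{A short proof of the optimal bound on base sizes of primitive groups}
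\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a primitive permutation group of degree $n$ that is not large base. Moscatiello and Roney-Dougal proved that $G$ has a base of size at most $\lceil\log n\rceil+1$, unless $G$ is $\mathrm{M}_{24}$ on $24$ points, and that infinitely many such groups have no base of size at most $\log n+1$. We give a short proof of this theorem. Like the original proof, it quotes the solution of Cameron's conjecture for the non-standard actions of almost simple groups. All other actions are handled directly, with no tables of bases, no machine computation and no earlier estimates of their base sizes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a group $G\le\Sym(\Omega)$ of finite degree $n$ is a set of points whose pointwise stabiliser is trivial. We write $b(G)$ for the least size of a base, and take logarithms to base $2$.

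Bounds on $b(G)$ for primitive groups go back to Bochert \cite{Bo}, whose elementary argument gives $b(G)\le n/2$ whenever $G$ does not contain $\Alt(n)$. For a logarithmic bound one has to exclude the \emph{large base} groups. These are the groups with $\Alt(m)^r\unlhd G\le\Sym(m)\wr\Sym(r)$, for some $r\ge1$, in the product action on $r$-tuples of $k$-subsets of $\{1,\dots,m\}$. For all other primitive groups, Liebeck \cite{Li} deduced from the Classification of Finite Simple Groups that $b(G)\le9\log n$. After further work by Halasi, Liebeck and Mar\'oti \cite{HLM}, the optimal bound was found by Moscatiello and Roney-Dougal \cite{MRD}. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}[\cite{MRD}]\label{thm:main}
Suppose that $G$ is primitive of degree $n$, is not large base, and is not $\mathrm{M}_{24}$ in its $5$-transitive action on $24$ points. Then $b(G)\le\lceil\log n\rceil+1$. Moreover, $b(G)>\log n+1$ for infinitely many such $G$.
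\end{mainthm}

As $b(G)$ is an integer, the upper bound is equivalent to
\begin{equation}\label{eq:goal}
b(G)<\log n+2,
\end{equation}
and we shall prove it in this form. The almost simple groups are divided as follows, as in \cite{Bur07,MRD}.

\begin{defn}\label{def:standard}
Let $G\le\Sym(\Omega)$ be primitive and almost simple, with socle $G_0$. If $G_0$ is classical, then the action is a \emph{subspace action} when every maximal subgroup of $G_0$ containing a point stabiliser of $G_0$ is either reducible on the natural module, or is $\GO^\pm_d(q)\cap G_0$ with $G_0=\Sp_d(q)'$ and $q$ even. The action is \emph{standard} if it is equivalent to a subspace action, or to an action of $\Alt(\ell)$ or $\Sym(\ell)$ on subsets or on uniform partitions of $\{1,\dots,\ell\}$.
\end{defn}

Liebeck and Shalev \cite{LS} showed that the non-standard actions have bounded base size. The sharp bound, conjectured by Cameron, was established in \cite{Bur07,BGS,BLS,BOW}; see \cite[Theorem 1]{Bur18} for the last assertion below.

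\begin{thm}\label{thm:nonstandard}
Let $G$ be an almost simple primitive group in a non-standard action. Then $b(G)\le7$, with equality only for $\mathrm{M}_{24}$ on $24$ points. If $b(G)=6$, then $\soc(G)$ is one of $\mathrm{M}_{23}$, $\mathrm{Co}_3$, $\mathrm{Co}_2$, $\mathrm{Fi}_{22}$, $E_6(q)$ and $E_7(q)$.
\end{thm}

We share with \cite{MRD} the use of these results, of the O'Nan--Scott Theorem, and of the known list of subspace actions. Nearly all of the work in \cite{MRD} concerns the standard actions, about which Theorem~\ref{thm:nonstandard} says nothing. There, bases are tabulated for each type of form acting on $1$-spaces and $2$-spaces, and the bounds of \cite{HLM} are used for larger subspaces. Outer automorphisms are controlled by the theorem of Guest and Spiga on regular cycles \cite{GS}, and the results are compared with the degrees family by family, with computer calculations in small cases. Partitions, diagonal groups and product actions rely on \cite{BCN}, \cite{Fa} and \cite{BS}. Mastrogiacomo \cite{Ma} has since proved that $b(G)\le\frac12\log n+6$ outside some explicit families, by an analysis that builds on the lemmas of \cite{MRD}.

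We need none of these tools. Our main step is a direct proof of the following statement, which is also a consequence of the results of \cite{MRD}.

\begin{mainthm}\label{thm:subspace}
Every primitive subspace action of an almost simple group with socle other than $\Sp_4(2)'$ satisfies \eqref{eq:goal}. For $m\ge3$, the action of $\Sp_{2m}(2)$ on the cosets of $\GO^-_{2m}(2)$ has base size $2m$, and $2m>\log n+1$.
\end{mainthm}

Instead of looking for very small bases, we look for a large subset of $\Omega$ on which the stabiliser of one or two points acts in a transparent way. The same subset then supplies both a base and a lower bound for $n$. For example, the stabiliser of two opposite parabolic subgroups acts faithfully on a unipotent radical $R$, which can be identified with a proper subset of $\Omega$. This gives
\[
b(G)\le 2+\log|R|<2+\log n
\]
regardless of the form, the field, the dimension and the outer automorphisms, and leaves only two easy families of parabolic actions. For a non-degenerate subspace $U$, the role of $R$ is played by the graphs of rank one maps $U\to U^\perp$ with singular image.

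Several of the ingredients are old. Lemma~\ref{lem:basic} is folklore, and its second part is the usual argument for affine groups. Graphs of linear maps occur as base elements in \cite{HLM}, and bases of linear size for partitions were constructed in \cite{Li}. The reduction in Proposition~\ref{prop:pairs} follows \cite{HLM,MRD}. The extremal family, and the two isometries that give its lower bound, are taken from \cite{MRD}. Proposition~\ref{prop:product} uses a crude form of a construction in \cite{BS}.

\section{Explicit bases for the subspace actions}\label{sec:subspace}

In this section we prove Theorem~\ref{thm:subspace}. We begin with a lemma on arbitrary permutation groups.

\begin{lemma}\label{lem:basic}
Let $K\le\Sym(\Omega)$.
\begin{enumerate}
\item If $L\le K$, then $b(K)\le b(L)+\log|K:L|$. In particular, $b(K)\le\log|K|$.
\item Suppose that $K$ fixes $\omega\in\Omega$ and normalises $R\le\Sym(\Omega)$. If $R_\omega=1$ and $C_K(R)=1$, then $b(K)\le\log|R|$.
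\end{enumerate}
\end{lemma}

\begin{proof}
(1). The pointwise stabiliser in $K$ of a base for $L$ meets $L$ trivially, so has order at most $|K:L|$. As long as it is nontrivial, we can at least halve its order by fixing another point.

(2). Choose a generating set $X$ of $R$ with $|X|\le\log|R|$. If $g\in K$ fixes $\omega^x$, where $x\in X$, then $\omega^{g^{-1}xg}=\omega^x$, and so $g^{-1}xg=x$. Hence $\{\omega^x: x\in X\}$ is a base for $K$.
\end{proof}

\begin{notation}
For the rest of this section, $G\le\Sym(\Omega)$ is an almost simple group in a primitive subspace action of degree $n$, with socle $G_0\neq\Sp_4(2)'$. The natural module is $V=\F_q^d$, where $q=p^f$; \emph{thus $q$ is a square in the unitary case}. We write $B$ for the sesquilinear form on $V$, and $Q$ for the quadratic form in the orthogonal case. Orthogonal groups of all dimensions $d\ge3$ are allowed, with $q$ odd when $d$ is odd. A vector $v$ is \emph{singular} if $Q(v)=0$ in the orthogonal case, and if $B(v,v)=0$ otherwise. For linear groups we take $B=0$.
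\end{notation}

By the description of the maximal subgroups of the classical groups in \cite[Chapters 3 and 4]{KL} and \cite[Chapter 8]{BHR}, the action is equivalent to one of the following.
\begin{itemize}
\item[(S1)] $\Omega$ is a conjugacy class of parabolic subgroups of $G_0$.
\item[(S2)] $\Omega$ is a $G_0$-orbit of pairs $\{U,W\}$, where $V=U\oplus W$, and $U$ and $W$ are totally singular and lie in different $G_0$-orbits.
\item[(S3)] $\Omega$ is a $G_0$-orbit of pairs $\{U,U^\perp\}$, where $U$ is non-degenerate and not isometric to $U^\perp$.
\item[(S4)] $G_0$ is orthogonal, $q$ is even, and $\Omega$ is the set of non-singular $1$-spaces.
\item[(S5)] $G_0$ is symplectic, $q$ is even, and $\Omega$ is the set of quadratic forms of a given type with polar form $B$.
\end{itemize}
In (S3)--(S5) we have $G\le\PGamL(V)$. In particular, triality and the graph automorphisms of $\Sp_4(2^f)$ occur only in (S1).

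We shall use two more simple observations.

\begin{lemma}\label{lem:field}
Suppose that $G\le\PGamL(V)$. If $b(G\cap\PGL(V))\le a+2$ and $n>q^a$ for some $a\ge1$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Since $\log f\le f-1$, Lemma~\ref{lem:basic}(1) gives $b(G)\le a+2+\log f\le af+2<\log n+2$.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $W$ be a non-degenerate $l$-space over $\F_q$ containing a nonzero singular vector. Then $W$ is spanned by singular vectors, and has at least $q^{l-2}$ singular $1$-spaces.
\end{lemma}

\begin{proof}
The space $W$ contains a hyperbolic pair $(e,e')$. For each $x\in W\cap\langle e,e'\rangle^\perp$ there is a scalar $c$ such that $e'+x+ce$ is singular. These $q^{l-2}$ vectors span distinct $1$-spaces, and together with $e$ they span $W$.
\end{proof}

\subsection{Totally singular subspaces}

Let $P$ be a proper parabolic subgroup of $G_0$, with unipotent radical $R=O_p(P)$, and let $P^-$ be an opposite parabolic subgroup. We use the standard facts that
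\begin{equation}\label{eq:radical}
|P^-|=|P|,\qquad R\cap P^-=1,\qquad C_{\Aut(G_0)}(R)\le R;
\end{equation}
see \cite[Section 2.6, in particular Theorem 2.6.5]{GLS}. Since $|G_0:P|$ is coprime to $p$, the first two imply that $|G_0:P|>|R|$.

\begin{prop}\label{prop:parabolic}
In case \textup{(S1)}, inequality \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Let $P\in\Omega$, with $R$ and $P^-$ as above, so that $n>|R|$. Suppose first that $P^-\in\Omega$. The two-point stabiliser $K=N_G(P)\cap N_G(P^-)$ normalises $R$. By \eqref{eq:radical}, the stabiliser in $R$ of the point $P^-$ is trivial, and $C_K(R)\le R\cap K=1$. Hence Lemma~\ref{lem:basic}(2) yields
\[
b(G)\le2+\log|R|<2+\log n.
\]

Now suppose that $P^-\notin\Omega$, so that the opposition involution of the Dynkin diagram does not preserve the type of $P$. Then we may take $G_0$ to be $\PSL_d(q)$ with $d\ge3$, or $\POmega^+_{2m}(q)$ with $m\ge5$ odd, and opposition is the only nontrivial symmetry of the diagram. As $G$ preserves the type of $P$, it acts trivially on the diagram. Thus $G\le\PGamL(V)$, and $P$ is a maximal parabolic subgroup by primitivity.

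If $G_0=\PSL_d(q)$, then by duality we may assume that $\Omega$ is the set of $k$-spaces, with $k\le d/2$. So $n>q^{k(d-k)}\ge q^{d-1}$. Take a basis $v_1,\dots,v_d$, let $v_0=v_1+\dots+v_d$, and read subscripts modulo $d+1$. Any $d$ of the $v_i$ are independent, so the $d+1$ spaces $U_i=\langle v_i,\dots,v_{i+k-1}\rangle$ satisfy $U_{i-k+1}\cap U_i=\langle v_i\rangle$. A linear map fixing them all is therefore scalar, and Lemma~\ref{lem:field} applies with $a=d-1$.

If $G_0=\POmega^+_{2m}(q)$, then $\Omega$ is one of the two families of totally singular $m$-spaces, and $n>q^{m(m-1)/2}\ge q^{2m}$. Choose mutually orthogonal hyperbolic pairs $(e_i,e_i')$ with $U_0=\langle e_1,\dots,e_m\rangle\in\Omega$. For $1\le i\le m$, let $U_i$ be spanned by $e_i$ and the $e_j'$ with $j\ne i$. Then $U_0\cap U_i=\langle e_i\rangle$ has even codimension in $U_0$, so $U_i\in\Omega$. Also $\bigcap_{j\ne0,i}U_j=\langle e_i'\rangle$. There are $(q-1)^m$ diagonal similarities modulo scalars, so the pointwise stabiliser of $U_0,\dots,U_m$ in $G$ has order at most $f(q-1)^m\le q^{m+1}$. By Lemma~\ref{lem:basic}(1),
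\[
b(G)\le m+1+(m+1)\log q\le2+2m\log q<2+\log n.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pairs}
In case \textup{(S2)}, inequality \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Let $\Delta$ be the $G_0$-orbit of $U$. It is preserved by a subgroup $G_1$ of index at most $2$ in $G$, and the action of $G_1$ on $\Delta$ is of type (S1). Sending a pair to its member in $\Delta$ is a $G_1$-equivariant surjection $\Omega\to\Delta$, so a base for $G_1$ on $\Delta$ lifts to one on $\Omega$. The fibres have size at least $2$, because the stabiliser of $U$ in $G_0$ does not fix $W$. Proposition~\ref{prop:parabolic} and Lemma~\ref{lem:basic}(1) now give $b(G)<\log|\Delta|+3\le\log n+2$.
\end{proof}

\subsection{Non-degenerate and non-singular subspaces}

One construction serves for the non-degenerate subspaces of all dimensions and types.

\begin{prop}\label{prop:nondeg}
In case \textup{(S3)}, inequality \eqref{eq:goal} holds.
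\end{prop}

\begin{proof}
Let $\{U,W\}\in\Omega$, with $k=\dim U\le l=\dim W$. If $k=l=2$, then $U$ and $W$ are orthogonal spaces of opposite types, and we let $W$ be of plus type. Now $W$ contains a nonzero singular vector, unless $G_0=\POmega_3(q)$ and $W$ is of minus type. In that case $q\ge5$ is odd and a point stabiliser has order at most $2(q+1)f<q(q-1)=2n$, so \eqref{eq:goal} follows from Lemma~\ref{lem:basic}(1). We may therefore assume that Lemma~\ref{lem:singular} applies to $W$.

By Witt's Theorem, the subspaces isometric to $U$ form one orbit under the isometry group of $V$. They also form one $G_0$-orbit, since the isometries of a hyperbolic plane in $W$ realise every possible determinant, spinor norm and Dickson invariant. We identify $\Omega$ with this orbit, and let $G_1$ be the subgroup of $G\cap\PGL(V)$ that preserves the isometry type of $U$. Then $|G:G_1|\le f$, unless $U$ and $W$ are similar, in which case $|G:G_1|\le2f$. The latter requires $V$ to be orthogonal with $q$ and $k=l$ odd, so that $d\ge6$.

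For $0\ne\lambda\in U^*$ and a nonzero singular vector $w\in W$, let
\[
U(\lambda,w)=\{u+\lambda(u)w: u\in U\}.
\]
The map $u\mapsto u+\lambda(u)w$ is an isometry, so $U(\lambda,w)\in\Omega\setminus\{U\}$. Distinct maps $U\to W$ have distinct graphs, and hence Lemma~\ref{lem:singular} gives
\begin{equation}\label{eq:count}
n>(q^k-1)q^{l-2}\ge(q-1)q^{d-3}.
\end{equation}

Let $g$ be a linear map that induces an element of $G_1$ and fixes $U$, and so also $W$. Then $g$ fixes $U(\lambda,w)$ if and only if there is a scalar $c$ such that
\begin{equation}\label{eq:eigen}
wg=cw\qquad\text{and}\qquad\lambda(ug)=c\lambda(u)\ \text{ for all }u\in U.
\end{equation}
Choose a basis $\lambda_1,\dots,\lambda_k$ of $U^*$, and a basis $w_1,\dots,w_l$ of $W$ consisting of singular vectors. Suppose that $g$ fixes the $d-1$ spaces
\[
U(\lambda_1,w_j)\quad(1\le j\le l),\qquad U(\lambda_i,w_1)\quad(2\le i\le k).
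\]
Each of these involves $\lambda_1$ or $w_1$, so has the same scalar $c$ in \eqref{eq:eigen} as $U(\lambda_1,w_1)$. Thus $g$ acts as $c$ on both $U$ and $W$, and $b(G_1)\le d$.

If $q=2$, then $G=G_1$, $k\ge2$, and $c=1$ automatically. We may then omit $U(\lambda_1,w_1)$, as every $\lambda_i$ and $w_j$ still occurs. So $b(G)\le d-1<\log n+2$, by \eqref{eq:count}.

If $q\ge3$, then we use $b(G)\le d+\log|G:G_1|$. By \eqref{eq:count}, it suffices to check that
\[
(q-1)(q/2)^{d-3}\ge2|G:G_1|.
\]
For $q\ne4$ this holds because $q-1\ge2f$, and $(q/2)^{d-3}>2$ when $d\ge6$. For $q=4$ the simplicity of $G_0$ forces $d\ge4$, so the left side is at least $6$ and the right side is at most $4$.
\end{proof}

\begin{prop}\label{prop:nonsing}
In case \textup{(S4)}, inequality \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
As $q$ is even, $G\cap\PGL(V)$ is induced by isometries, and each point of $\Omega$ contains a unique vector $v$ with $Q(v)=1$. These vectors span $V$, since $G_0$ is irreducible, so $b(G\cap\PGL(V))\le d$. With $d=2m$ we have $n=q^{m-1}(q^m\mp1)>q^{d-2}$, and Lemma~\ref{lem:field} applies with $a=d-2$.
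\end{proof}

\subsection{Symplectic groups on quadratic forms}

The next result completes the proof of Theorem~\ref{thm:subspace}.

\begin{prop}\label{prop:forms}
In case \textup{(S5)}, inequality \eqref{eq:goal} holds. If $q=2$ and the forms are of minus type, then $b(G)=d>\log n+1$.
\end{prop}

\begin{proof}
Let $d=2m$, so that $n=q^m(q^m\pm1)/2$ for forms of type $\pm$. The group $G\cap\PGL(V)=G_0$ acts linearly on the space of quadratic forms whose polar form is a multiple of $B$. This space has dimension $d+1$, as the forms with zero polar form are the $\sum a_ix_i^2$. A maximal linearly independent subset of $\Omega$ is a base for $G_0$, so $b(G_0)\le d+1$. Unless $q=2$ and the type is minus, we have $n>q^{d-1}$, and Lemma~\ref{lem:field} applies with $a=d-1$.

In the remaining case $G=\Sp_d(2)$ with $d\ge6$, and $d-2<\log n<d-1$. It is therefore enough to prove that $b(G)=d$. Fix $Q\in\Omega$, with isometry group $H=G_Q$. The forms with polar form $B$ are
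\[
Q_v(x)=Q(x)+B(x,v)=Q(x+v)+Q(v)\qquad(v\in V).
\]
Counting zeros shows that $Q_v\in\Omega$ if and only if $Q(v)=0$. So $H$ acts on $\Omega$ as it does on the singular vectors of $Q$, and we must show that $b(H)=d-1$.

Let $(e,e')$ be a hyperbolic pair. By Lemma~\ref{lem:singular}, $\langle e,e'\rangle^\perp$ has a basis of $d-2$ singular vectors. An element of $H$ fixing these and $e$ preserves $\langle e,e'\rangle$. It then fixes $e'$, the only other nonzero singular vector of this plane. Hence $b(H)\le d-1$.

Conversely, any $d-2$ vectors are orthogonal to some $2$-space $\langle y,z\rangle$. If this space contains a vector $w$ with $Q(w)=1$, then they are fixed by $x\mapsto x+B(x,w)w$. Otherwise it is totally singular, and they are fixed by $x\mapsto x+B(x,y)z+B(x,z)y$. In each case the map is a nontrivial isometry of $Q$, so $b(H)\ge d-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for almost simple groups}

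This section establishes the following result.

\begin{thm}\label{thm:as}
Let $G$ be an almost simple primitive group of degree $n$ that is not large base. Then either \eqref{eq:goal} holds, or $(G,n,b(G))=(\mathrm{M}_{24},24,7)$.
\end{thm}

\subsection{Action on partitions}

\begin{prop}\label{prop:partitions}
Let $s,t\ge2$ with $st\ge5$, and let $G\le\Sym(st)$ act on the $n$ partitions of $\{1,\dots,st\}$ into $s$ parts of size $t$. Then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Arrange the points in an array with $s$ rows and $t$ columns. There are $(s!)^{t-1}$ partitions in which every part meets every column, and there are others, so $n>(s!)^{t-1}$.

Let $\pi_0$ be the partition into rows, and let $\pi_j$ be its image under a cyclic shift of column $j$ by one place. We claim that the pointwise stabiliser $K$ of $\pi_0,\dots,\pi_{t-1}$ has order at most $s!$. If $t\ge3$, then column $j$ is the union of the parts of size one in the common refinement of $\pi_0$ and $\pi_j$. So $K$ fixes every column, and hence acts faithfully on the set of rows. If $t=2$, then $s\ge3$, and $\pi_0$ and $\pi_1$ are the two perfect matchings of a $2s$-cycle, so $|K|\le2s\le s!$. By Lemma~\ref{lem:basic}(1),
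\[
b(G)\le t+\log s!\le2+(t-1)\log s!<2+\log n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:as}}

\begin{proof}
Suppose that the action is non-standard, and is not that of $\mathrm{M}_{24}$ on $24$ points. We apply Theorem~\ref{thm:nonstandard}. If $n>16$, then $b(G)\le6<\log n+2$. None of the socles listed there embeds in $\Sym(16)$, so if $8<n\le16$ then $b(G)\le5<\log n+2$. If $5\le n\le8$, then Bochert's bound gives $b(G)\le4<\log n+2$.

Now suppose that the action is standard. Actions on subsets are large base, so Proposition~\ref{prop:partitions} and Theorem~\ref{thm:subspace} leave only the socle $\Sp_4(2)'\cong\Alt(6)$. Here the primitive groups of degrees $6$ and $15$ are large base. The others have degree $10$, $36$ or $45$, and act on orbits of $1$-spaces of the natural module for $\POmega_3(9)\cong\Alt(6)$. They are therefore covered by Propositions~\ref{prop:parabolic} and \ref{prop:nondeg}.
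\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By the O'Nan--Scott Theorem \cite{LPS}, a primitive group has a regular normal subgroup, or is almost simple, or is of diagonal or product action type. If a group $G$ has a regular normal subgroup $R$, then a point stabiliser acts faithfully on $R$ by conjugation, so Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:regular}
b(G)\le1+\lfloor\log n\rfloor.
\end{equation}

\begin{prop}\label{prop:diagonal}
If $G$ is primitive of diagonal type, then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Here $\soc(G)=T_1\times\dots\times T_k$, where $k\ge2$ and each $T_i$ is isomorphic to a non-abelian simple group $T$, and $n=|T|^{k-1}$. The stabiliser in $\soc(G)$ of a point $\omega$ is the diagonal subgroup $D$, and $G_\omega\le\Aut(T)\times\Sym(k)$.

If $k=2$, then $T_1$ is a regular normal subgroup of a subgroup of index at most $2$. So $b(G)\le2+\lfloor\log n\rfloor$ by \eqref{eq:regular} and Lemma~\ref{lem:basic}(1), which suffices because $n=|T|$ is not a power of $2$.

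If $k\ge3$, then $T_iT_j\cap D=1$, so the orbits $\omega^{T_i}$ meet pairwise only in $\omega$. Fix $\omega$, and one further point in each of the first $k-1$ of these orbits. The resulting stabiliser normalises every $T_i$, so lies in $\Aut(T)$ and acts faithfully on $T_1$. By Lemma~\ref{lem:basic}(2), $b(G)\le k+\log|T|<2+(k-1)\log|T|$.
\end{proof}

\begin{prop}\label{prop:product}
If $G$ is primitive of product action type, and is not large base, then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Here $\Omega=\Gamma^r$ and $\soc(H)^r\unlhd G\le H\wr\Sym(r)$, where $r\ge2$, and $H\le\Sym(\Gamma)$ is primitive of degree $m\ge5$ and is almost simple or of diagonal type. If $H$ were large base then $G$ would be too. Hence $b(H)<\log m+3$, by Theorem~\ref{thm:as} and Proposition~\ref{prop:diagonal}; this includes the case $H=\mathrm{M}_{24}$.

As $\gamma$ runs over a base for $H$, the points $(\gamma,\dots,\gamma)$ have pointwise stabiliser $\Sym(r)$ in $H\wr\Sym(r)$. Choose distinct $\gamma,\delta\in\Gamma$, and for each $i<r$ add the point with $\delta$ in position $i$ and $\gamma$ elsewhere. The result is a base. Since $\log m>2$, we obtain
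\[
b(G)\le b(H)+r-1<\log m+r+2\le r\log m+2=\log n+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from \eqref{eq:regular}, Theorem~\ref{thm:as}, and Propositions~\ref{prop:diagonal} and \ref{prop:product}.

For $m\ge3$, let $G=\Sp_{2m}(2)$ act on the quadratic forms of minus type. We saw in the proof of Proposition~\ref{prop:forms} that a point stabiliser acts on the remaining points as it does on the nonzero singular vectors. So $G$ is $2$-transitive by Witt's Theorem, and hence primitive. It is simple and not alternating, so it is not large base, and $b(G)>\log n+1$ by Proposition~\ref{prop:forms}.
\end{proof}

For large $n$, Theorem~\ref{thm:nonstandard} is much stronger than we need. This suggests the following question.

\begin{question}
Is there a comparably short proof of \eqref{eq:goal} for the non-standard actions of groups of Lie type?
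\end{question}

\end{document}
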